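\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cCFK}{\mathcal{CFK}}
\newcommand{\cCFL}{\mathcal{CFL}}
\newcommand{\HFLhat}{\widehat{\mathit{HFL}}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
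\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Arf}{Arf}

\title{Knot Floer homology, duality, and orientation reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reversing the orientation of a knot $K$ replaces the involution $\iota_K$ on its knot Floer complex by $\iota_K^{-1}$. We prove that $\iota_K$ is always conjugate to its inverse, so that involutive knot Floer homology never distinguishes a knot from its reverse. The proof identifies the Sarkar map with a trace under Serre duality. This identification also determines the indecomposable summands on which the Sarkar map is nontrivial, and shows that the Arf invariant depends only on the involutive local equivalence class. For links we prove the opposite behavior: every three-component Brunnian link with odd triple linking number has eight pairwise inequivalent link involutions.
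\end{abstract}

\maketitle

\section{Introduction}

In this article, we show that involutive knot Floer homology cannot detect the orientation of a knot. We work with the knot Floer complex $\cCFK(K)$ over $\cR=\bF[W,Z]$, where $\bF=\Z/2$, together with the map $\iota_K$ of Hendricks and Manolescu \cite{HM17}. This map exchanges $W$ and $Z$, and its square is homotopic to the Sarkar map
\[
\xi=\id+\Phi\Psi,
\]
where $\Phi$ and $\Psi$ are the formal derivatives of the differential. The definition of $\iota_K$ uses a half twist along $K$. Twisting in the other direction produces $\xi\iota_K\simeq\iota_K^{-1}$, and so does passing to the reversed knot $K^r$. The ordinary knot Floer complex does not see this change, but the involution might.

\begin{question}\label{q:main}
Is there a knot $K$ for which $(\cCFK(K),\iota_K)$ and $(\cCFK(K),\iota_K^{-1})$ are not homotopy equivalent?
\end{question}

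\begin{rem}
The following was known.
\begin{enumerate}
\item Invertible knots give no examples. Neither do L-space knots or thin knots, whose involutions are determined in \cite{HM17}. By Zemke's formula \cite{Zem19}, neither do connected sums of such knots.
\item The analogous question for links has a positive answer. Hendricks, Stoffregen and Zemke \cite{HSZ26} computed the link Floer complex of the Borromean rings, and found that the eight choices of twisting directions give eight inequivalent involutions. They point out that no such example is known for knots.
\end{enumerate}
\end{rem}

Our main result answers Question~\ref{q:main} in the negative, in every 3-manifold.

\begin{thm}\label{thm:main}
Let $K$ be a null-homologous knot in a closed, connected, oriented 3-manifold $Y$, and let $\frs$ be a self-conjugate $\mathrm{Spin}^c$ structure. There is a grading preserving, $\cR$-linear homotopy equivalence $f$ from $\cCFK(Y,K,\frs)$ to itself such that
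\[
f\circ\iota_K\simeq\iota_K^{-1}\circ f.
\]
Moreover, $f$ becomes homotopic to the identity after inverting either $W$ or $Z$.
\end{thm}

\begin{proof}[Proof sketch]
Let $\Lambda$ be the algebra of homotopy classes of grading preserving endomorphisms, and let $\theta$ be conjugation by $\iota_K$. It suffices to solve the linear equation $\lambda+\theta\lambda=\Phi\Psi$ with $\lambda$ in the radical of $\Lambda$; then $f=\id+\lambda$. Serre duality for the plane gives a nondegenerate pairing on an ideal of $\Lambda$. We show that pairing with $\Phi\Psi$ is a weighted sum of traces on $\widehat{\mathit{HFK}}$. The obstruction to solving the equation is then the value of this sum on certain nearly $\theta$-invariant elements. Two quadratic identities, one of which uses $\iota_K^2\simeq\xi$, force that value to be zero.
\end{proof}

Write $-K$ for the concordance inverse of $K$, and $\mathfrak{I}_K$ for the local equivalence group of \cite{Zem19}.

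\begin{cor}\label{cor:reverse}
For all knots $K,K'\subset S^3$, the involutive knot Floer complexes of $K\#K'$ and $K^r\#K'$ are homotopy equivalent. In particular, those of $K$ and $K^r$ are homotopy equivalent, and $K^r\#-K$ is trivial in $\mathfrak{I}_K$.
\end{cor}

There are knots which are not isotopic to their reverses \cite{Tro63} and knots which are not concordant to them \cite{Liv83}, even among topologically slice knots \cite{KL22}. By Corollary~\ref{cor:reverse}, no invariant of the homotopy type of $(\cCFK(K),\iota_K)$ can recover any of these results.

Theorem~\ref{thm:main} is special to complexes over two variables. For links, the same duality yields an obstruction, and it explains the Borromean example without any computation of the complex.

\begin{thm}\label{thm:links}
Let $L\subset S^3$ be a three-component Brunnian link whose triple linking number is odd. Then the eight pairs $(\cCFL(L),\iota_{L,\frd})$, indexed by the choices $\frd$ of twisting directions, are pairwise inequivalent.
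\end{thm}

\subsection{Generalities about the Sarkar map}

Our description of $\Phi\Psi$ also shows exactly when the Sarkar map is nontrivial. If $C$ is an indecomposable complex, its homotopy endomorphism algebra is local. We write $k_C$ for the residue field, which is a finite extension of $\bF$.

\begin{thm}\label{thm:sarkar}
Let $C$ be an indecomposable, finitely generated, free, bigraded complex over $\cR$ with integral Alexander grading. Then $\xi\not\simeq\id$ on $C$ if and only if $H_*(C)$ is finite dimensional over $\bF$ and $\dim_{\bF}H_*(C)/[k_C:\bF]$ is odd.
\end{thm}

For $K\subset S^3$, exactly one indecomposable summand of $\cCFK(K)$ has infinite dimensional homology. We call it the \emph{principal summand}, and denote it by $C_0(K)$. By Theorem~\ref{thm:sarkar}, the Sarkar map is always trivial on $C_0(K)$. The involution constrains the parity of the remaining summands, with the following consequence.

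\begin{thm}\label{thm:arf}
If two knots in $S^3$ have the same class in $\mathfrak{I}_K$, then they have the same Arf invariant.
\end{thm}

Thus every knot of Arf invariant one is nontrivial in $\mathfrak{I}_K$, and the figure-eight knot generates a $\Z/2$ summand of the image of the concordance group.

For a complex $C$, write $\widehat H_s(C)$ for the part of $H_*(C/(W,Z))$ in Alexander grading $s$, and set
\begin{equation}\label{eq:a}
a(C)=\sum_{s\in\Z}\binom{s}{2}\chi(\widehat H_s(C)).
\end{equation}
For $K\subset S^3$ we have $a(\cCFK(K))=\frac12\Delta_K''(1)\equiv\Arf(K)\pmod 2$. Together with work of Dai, Mallick and Zemke \cite{DMZ23}, Theorems~\ref{thm:sarkar} and~\ref{thm:arf} give a criterion for Gompf's swallow-follow construction \cite{Gom17} to produce a cork.

\begin{cor}\label{cor:corks}
Suppose that $K\subset S^3$ satisfies $\Arf(K)\not\equiv a(C_0(K))\pmod 2$. Then for every odd $m$, the swallow-follow diffeomorphism of $S^3_{1/m}(K\#-K)$ extends over no homology ball. This applies to every knot with $\Arf(K)=1$ and $\nu^+(K)=\nu^+(-K)=0$.
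\end{cor}

For a thin knot, $a(C_0(K))=|\tau|(|\tau|+1)/2$, and our hypothesis is that of \cite[Corollary~1.3]{DMZ23}. The point of Corollary~\ref{cor:corks} is that it requires neither thinness nor any knowledge of $\iota_K$.

Several of the algebraic ideas below are borrowed. The residue pairing is the \v{C}ech form of local duality. Proposition~\ref{prop:trace} is a graded mod 2 version of the Riemann--Roch and Cardy formulas relating the Atiyah class to the Serre trace \cite{Mar09,PV12,DM13}. The observation that a trace which kills nilpotents is dual to an almost split morphism goes back to \cite{AC86,BC86}; see \cite{Min26} for a version for perfect complexes. We prove everything that we use from this circle of ideas.

\subsection{Organization}
Section~\ref{sec:background} fixes conventions. In Section~\ref{sec:algebra} we construct the pairing. In Section~\ref{sec:sarkar} we compute the functional dual to $\Phi\Psi$ and prove Theorem~\ref{thm:sarkar}. Section~\ref{sec:knots} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:arf} and of the corollaries. Links are treated in Section~\ref{sec:links}.

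\section{Background on knot and link Floer homology}\label{sec:background}

Put $U=WZ$. By a \emph{complex} we mean a finitely generated free $\cR$-module $C$ with a differential $\d$ and a $\Z\times\Z$-valued bigrading $(\gr_w,\gr_z)$. We require that $\d$, $W$ and $Z$ have bidegrees $(-1,-1)$, $(-2,0)$ and $(0,-2)$, and that $A=\frac12(\gr_w-\gr_z)$ be integer valued. The \emph{parity} of a homogeneous element is $\gr_w$ modulo 2. Euler characteristics are taken with respect to parity.

We use the following standard facts.
\begin{enumerate}
\item Every complex is homotopy equivalent to a \emph{reduced} one, for which $\d$ vanishes modulo $(W,Z)$. A homotopy equivalence between reduced complexes is an isomorphism. Since the grading preserving endomorphisms form a finite dimensional algebra, the Krull--Schmidt theorem holds.
\item The complex $C[W^{-1}]$ is contractible if and only if it is acyclic, and if and only if $C/(W-1,Z)$ is acyclic. This follows by cancelling invertible entries of $\d$. The same holds with $W$ and $Z$ exchanged. Both localizations are contractible exactly when $H_*(C)$ is finite dimensional.
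\item Differentiating the matrix of $\d$ in a homogeneous basis, with respect to $W$ and $Z$, gives chain maps $\Phi$ and $\Psi$. Up to homotopy they are independent of the basis, square to zero, and commute with every $\cR$-linear chain map \cite[Section~2]{Zem19}.
\end{enumerate}
We abbreviate
\[
\omega=\Phi\Psi,\qquad \xi=1+\omega,
\]
so that $\xi^2\simeq1$. A map is \emph{skew} if it exchanges the actions of $W$ and $Z$ and exchanges the two gradings. Skew maps preserve parity. An \emph{$\iota$-complex} is a complex $C$ with a skew chain map $\iota$ such that $\iota^2\simeq\xi$. We impose no condition on the homology of $C$. Note that $\iota^{-1}\simeq\xi\iota$.

Let $K\subset Y$ be null-homologous and let $\frs$ be self-conjugate. After shifting both gradings by the same rational number, $(\cCFK(Y,K,\frs),\iota_K)$ is an $\iota$-complex \cite{OS04,Ras03,HM17,Zem19}. The formula for $\xi$ is due to Sarkar \cite{Sar15} and Zemke \cite{Zem17}.

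\begin{lem}\label{lem:reverse}
The pair $(\cCFK(K^r),\iota_{K^r})$ is homotopy equivalent to $(\cCFK(K),\iota_K^{-1})$.
\end{lem}
\begin{proof}
Exchanging the basepoints of a Heegaard diagram for $K$ gives one for $K^r$, and hence a skew isomorphism $\cCFK(K)\to\cCFK(K^r)$. It carries the involution defined by twisting against the orientation of $K$, which is $\iota_K^{-1}$, to $\iota_{K^r}$. Precomposing with $\iota_K$ makes it $\cR$-linear and grading preserving.
\end{proof}

A complex has \emph{$S^3$-type} if $C[W^{-1}]$ and $C[Z^{-1}]$ are each homotopy equivalent to a free module of rank one. This holds for knots in $S^3$. Such a complex has one indecomposable summand which survives inverting $U$, and all its other summands have finite dimensional homology. Two $\iota$-complexes are \emph{locally equivalent} if there are grading preserving chain maps in both directions which commute with $\iota$ up to homotopy and induce isomorphisms on $U^{-1}H_*$. This is the relation which defines $\mathfrak{I}_K$.

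For a three-component link, $\cCFL(L)$ is a free complex over $\cR_3=\bF[W_1,Z_1,W_2,Z_2,W_3,Z_3]$, with Alexander gradings $A_1,A_2,A_3$ in addition to the bigrading \cite{OS08}. The facts above hold in this setting with the same proofs. In particular we have maps $\Phi_i$, $\Psi_i$ and $\omega_i=\Phi_i\Psi_i$. The involution $\iota_{L,\frd}$ exchanges $W_i$ with $Z_i$ and negates each $A_i$. Changing the twisting direction on the $i$th component composes it with $1+\omega_i$; see \cite[Section~15]{HHSZ26} and \cite[Section~6.1]{HSZ26}. Equivalences of link complexes are $\cR_3$-linear and preserve all gradings.

\section{Tools from homological algebra}\label{sec:algebra}

Fix a complex $C$. Let $E=\End_{\cR}(C)$, a bigraded algebra with differential $dx=\d x+x\d$. Let
\[
\Lambda=H_{(0,0)}(E)
\]
be the finite dimensional algebra of homotopy classes of grading preserving chain maps, and let $J$ be its Jacobson radical. We often use the same letter for a chain map and for its class.

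\subsection{The residue pairing}

Write $E_W$, $E_Z$ and $E_U$ for the localizations of $E$ at $W$, $Z$ and $U$. Inside $E_U$ we have $E_W\cap E_Z=E$. For a Laurent polynomial, let $\res$ denote the coefficient of $W^{-1}Z^{-1}$. The matrix trace on $E_U$ satisfies
\begin{equation}\label{eq:basic}
\tr(xy)=\tr(yx),\qquad \tr((dx)y)=\tr(x\,dy),\qquad \res\tr|_{E_W+E_Z}=0.
\end{equation}
Set $Q=E_U/(E_W+E_Z)$, and define a pairing of $Q$ with $E$ by
\[
\langle q,g\rangle=\res\tr(qg).
\]
If $e_{xy}$ are the matrix units in a homogeneous basis, then the bases $\{W^{-a-1}Z^{-b-1}e_{xy}\}$ of $Q$ and $\{W^aZ^be_{yx}\}$ of $E$, with $a,b\ge0$, are dual. Each bigrading is finite dimensional and $d$ is self-adjoint. We therefore obtain a perfect pairing
\begin{equation}\label{eq:perfect}
H_{(2,2)}(Q)\times\Lambda\to\bF.
\end{equation}

A class in $H_{(2,2)}(Q)$ is represented by an element $q\in E_U$ of bidegree $(2,2)$ such that
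\[
dq=p+p',\qquad p\in E_W,\quad p'\in E_Z,
\]
with $p$ and $p'$ homogeneous. Then $dp=dp'$ lies in $E$, and we define
\[
\rho(q)=[dp]=[dp']\in\Lambda.
\]
A different choice of $p$ and $p'$ changes both by an element of $E$, so it changes $dp$ by a boundary. If $q$ lies in $E_W+E_Z$ or in $dE_U$, we can choose $p$ with $dp=0$. Thus $\rho\colon H_{(2,2)}(Q)\to\Lambda$ is well defined. It is a map of $\Lambda$-bimodules, so its image
\[
I=\operatorname{im}\rho
\]
is a two-sided ideal. Elements of $I$ become null-homotopic after inverting $W$ or $Z$.

\begin{prop}\label{prop:form}
The formula $(\rho(q),g)=\langle q,g\rangle$ defines a nondegenerate symmetric bilinear form on $I$. For $x,y\in I$ and $b\in\Lambda$ it satisfies
\begin{equation}\label{eq:invariance}
(bx,y)=(x,yb),\qquad (xb,y)=(x,by).
\end{equation}
If $dq_i=p_i+p_i'$ as above, then
\begin{equation}\label{eq:form}
(\rho(q_1),\rho(q_2))=\res\tr(p_1'p_2).
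\end{equation}
\end{prop}
\begin{proof}
By \eqref{eq:basic},
\[
\langle q_1,\rho(q_2)\rangle=\res\tr(q_1\,dp_2)=\res\tr((p_1+p_1')p_2)=\res\tr(p_1'p_2).
\]
Using $dp_2'$ in place of $dp_2$ shows that this also equals $\res\tr(p_1p_2')$. By the displayed formula with the indices exchanged, that is $\langle q_2,\rho(q_1)\rangle$. Hence the form is well defined and symmetric. It is nondegenerate because \eqref{eq:perfect} is perfect. Equation~\eqref{eq:invariance} follows from cyclicity of the trace.
\end{proof}

\begin{lem}\label{lem:finite}
We have $I=\Lambda$ if and only if $H_*(C)$ is finite dimensional. In that case, let $h\in E_W$ and $h'\in E_Z$ be homogeneous with $dh=dh'=1$. Then $\Tr(g):=(1,g)$ satisfies
\[
\Tr(g)=\res\tr(ghh')=\res\tr(gh'h),\qquad \Tr(xy)=(x,y)=\Tr(yx).
\]
\end{lem}
\begin{proof}
If $1\in I$, then $C[W^{-1}]$ and $C[Z^{-1}]$ are contractible. Conversely, given $h$ and $h'$, we have $d(hh')=d(h'h)=h+h'$, so $\rho(hh')=\rho(h'h)=1$. The formulas follow from Proposition~\ref{prop:form}.
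\end{proof}

\subsection{The first quadratic identity}

We will repeatedly use that $\tr(M^2)=\tr(M)^2$ for a matrix over a commutative ring of characteristic two. In particular, if $M$ reverses parity, then its diagonal vanishes and $\tr(M^2)=0$.

\begin{lem}\label{lem:alternating}
For every $g\in I$, we have $(g,g)=0$.
\end{lem}
\begin{proof}
Write $g=\rho(q)$ and $dq=p+p'$. Then $q$ preserves parity, while $p$, $p'$ and $\d$ reverse it. Let $\tr_0$ and $\tr_1$ be the traces over the even and odd summands of $C[U^{-1}]$. If $x$ and $y$ reverse parity, then $\tr_0(xy)=\tr_1(yx)$. Also $\res\tr_0$ vanishes on $p^2\in E_W$ and on $(p')^2\in E_Z$. Hence \eqref{eq:form} gives
\[
(g,g)=\res\tr_0(p'p+pp')=\res\tr_0\big((dq)^2\big).
\]
Now $(dq)^2=\d q\d q+q\d q\d+\d q^2\d$. We have $\tr_0(\d q^2\d)=\tr_1(q^2\d^2)=0$ and $\tr_0(\d q\d q)=\tr_1(q\d q\d)$. Therefore $\tr_0((dq)^2)=\tr((q\d)^2)$, which is zero because $q\d$ reverses parity.
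\end{proof}

Let $N\subseteq I$ be the orthogonal complement of $I\cap J$. By \eqref{eq:invariance}, it is a two-sided ideal of $\Lambda$.

\begin{lem}\label{lem:socle}
We have $NJ=JN=0$ and $N\subseteq J$. In particular, $N^2=0$.
\end{lem}
\begin{proof}
Let $n\in N$, $j\in J$ and $y\in I$. Then $(nj,y)=(n,jy)=0$ and $(jn,y)=(n,yj)=0$. By nondegeneracy, $nj=jn=0$.

Suppose that $N\not\subseteq J$. Then $N$ contains a primitive idempotent $e\ne0$. Since $eJe=0$, the algebra $e\Lambda e$ is a finite division ring, and hence a finite field. Given $y\in I$, we may therefore write $eye=x^2$ with $x\in e\Lambda e\subseteq I$. Then
\[
(e,y)=(e,eye)=(x,x)=0
\]
by Lemma~\ref{lem:alternating}. This contradicts nondegeneracy.
\end{proof}

\section{The Sarkar map}\label{sec:sarkar}

Put $\varphi(s)=\binom{s}{2}\bmod 2$ for $s\in\Z$, and define $\ell\colon\Lambda\to\bF$ by
\[
\ell(g)=\sum_{s\in\Z}\varphi(s)\,\tr\big(g\mid\widehat H_s(C)\big).
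\]
As a sum of traces over $\bF$, it satisfies
\begin{equation}\label{eq:ell}
\ell|_J=0,\qquad \ell(g^2)=\ell(g),\qquad \ell(1)\equiv a(C)\pmod 2.
\end{equation}

\begin{prop}\label{prop:trace}
The class $\omega=\Phi\Psi$ lies in $I$, and $(\omega,g)=\ell(g)$ for all $g\in I$. Consequently $\omega\in N$.
\end{prop}
\begin{proof}
We may assume that $C$ is reduced. Fix a homogeneous basis, and write $\d=\sum_{a,b}W^aZ^b\d_{a,b}$, where the $\d_{a,b}$ are matrices over $\bF$. If a basis element $y$ appears in $\d_{a,b}(x)$, then $A(y)=A(x)+a-b$. Let $\sA$ and $\sB$ be the diagonal matrices with entries $A(x)\bmod2$ and $\varphi(A(x))$, and let
\[
\Phi^{(2)}=\sum_{a\ge2,\,b\ge0}\binom a2W^{a-2}Z^b\d_{a,b}.
\]
The coefficients of $\epsilon$ and $\epsilon^2$ in $\d(W+\epsilon,Z)^2=0$ give the first two of the identities
\begin{equation}\label{eq:derivatives}
d\Phi=0,\qquad d\Phi^{(2)}=\Phi^2,\qquad d\sA=W\Phi+Z\Psi.
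\end{equation}
The third follows from $A(x)+A(y)\equiv a+b\pmod 2$. Next, modulo two,
\[
\varphi(s+a-b)+\varphi(s)=\Big[as+\binom a2\Big]+\Big[bs+\binom{b+1}2+ab\Big].
\]
The second bracket vanishes when $b=0$. Hence
\[
d\sB=W\Phi\sA+W^2\Phi^{(2)}+ZX
\]
for some $X\in E$. Let $q=U^{-1}\sB$. Then $dq=p+p'$, where
\[
p=W^{-1}X\in E_W,\qquad p'=Z^{-1}(\Phi\sA+W\Phi^{(2)})\in E_Z.
\]
By \eqref{eq:derivatives},
\[
dp'=Z^{-1}\big(\Phi(W\Phi+Z\Psi)+W\Phi^2\big)=\Phi\Psi.
\]
Thus $\omega=\rho(q)$. The number $\langle q,g\rangle$ is the constant term of $\tr(\sB g)$, which is $\ell(g)$ because $C$ is reduced. Finally, $\omega\in N$ because $\ell$ vanishes on $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sarkar}]
The algebra $\Lambda$ is local, with residue field $k=k_C$. By Proposition~\ref{prop:trace} and nondegeneracy, $\omega=0$ if and only if $\ell|_I=0$. If $H_*(C)$ is infinite dimensional, then $I$ is a proper ideal by Lemma~\ref{lem:finite}. It is therefore contained in $J$, and $\omega=0$.

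Suppose that $H_*(C)$ is finite dimensional, so that $I=\Lambda$. Every composition factor of a finite dimensional $\Lambda$-module $V$ is isomorphic to $k$. Hence $[k:\bF]$ divides $\dim V$, and $g$ acts on $V$ with trace $(\dim V/[k:\bF])\Tr_{k/\bF}(\bar g)$, where $\bar g$ is the image of $g$ in $k$. Applying this to each bigrading of $\widehat H(C)$ gives
\[
\ell(g)=\frac{a(C)}{[k:\bF]}\,\Tr_{k/\bF}(\bar g).
\]
The field trace is nonzero, so $\omega\neq0$ if and only if $a(C)/[k:\bF]$ is odd.

The long exact sequences for multiplication by $W$ and by $Z$ give
\[
\sum_s\chi(\widehat H_s(C))\,t^s=(1-t)(1-t^{-1})\sum_s\chi\big(H_*(C)|_{A=s}\big)\,t^s.
\]
Taking half the second derivative at $t=1$, we obtain
\begin{equation}\label{eq:euler}
a(C)=-\chi(H_*(C)).
\end{equation}
The even and odd parts of $H_*(C)$ both have dimension divisible by $[k:\bF]$. Therefore $a(C)/[k:\bF]$ has the parity of $\dim H_*(C)/[k:\bF]$.
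\end{proof}

\section{The knot involution}\label{sec:knots}

Let $(C,\iota)$ be an $\iota$-complex. We take $C$ to be reduced, so that $\iota$ is invertible on the chain level, and define
\[
\theta(x)=\iota x\iota^{-1}
\]
for $x\in E_U$. This operation commutes with $d$, exchanges $E_W$ with $E_Z$, and preserves $\res\tr$. Since $\rho$ is symmetric in $p$ and $p'$, we have $\rho\theta=\theta\rho$. It follows that $\theta$ is an automorphism of $\Lambda$ which preserves $I$, $J$ and the bilinear form. On $\Lambda$ we have $\theta^2=\id$, because $\xi$ is central.

\subsection{The second quadratic identity}

\begin{lem}\label{lem:quadratic}
For every $g\in I$, we have $(g,\theta g)=\ell(g\cdot\theta g)$.
\end{lem}
\begin{proof}
Write $g=\rho(q)$ and $dq=p+p'$. The map $\iota q\iota$ is $\cR$-linear of bidegree $(2,2)$, and
\[
d(\iota q\iota)=\iota p'\iota+\iota p\iota,\qquad \iota p'\iota\in E_W,\quad \iota p\iota\in E_Z.
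\]
Thus $\rho(\iota q\iota)=[\iota g\iota]=\theta(g)\xi$, and \eqref{eq:form} gives
\[
(\theta(g)\xi,g)=\res\tr(\iota p\,\iota p).
\]
This trace is homogeneous of bidegree $(2,2)$, so it is a scalar multiple of $U^{-1}$. Its residue is therefore its value at $W=Z=1$. Under this specialization, $\iota p$ becomes an $\bF$-linear map which reverses parity, so its square has trace zero.

We conclude that $(\theta(g)(1+\omega),g)=0$. By \eqref{eq:invariance} and Proposition~\ref{prop:trace},
\[
(\theta g,g)=(\theta(g)\omega,g)=(\omega,g\cdot\theta g)=\ell(g\cdot\theta g).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:vanishing}
If $g\in I$ and $g+\theta g\in N$, then $\ell(g)=0$.
\end{prop}
\begin{proof}
Put $n=g+\theta g$. Since $n^2=0$, we have
\[
\theta(g^2)=g^2+gn+ng.
\]
We apply Lemma~\ref{lem:quadratic} to $g^2$. By Lemma~\ref{lem:alternating} and \eqref{eq:invariance}, the left side is
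\[
(g^2,g^2)+(g^2,gn)+(g^2,ng)=0+(g^3,n)+(g^3,n)=0.
\]
Since $n\in J$, the right side is $\ell(g^4)$, which equals $\ell(g)$ by \eqref{eq:ell}.
\end{proof}

\subsection{Conjugating the involution to its inverse}

We now prove Theorem~\ref{thm:main}, in the following more general form.

\begin{thm}\label{thm:algebraic}
For every $\iota$-complex $(C,\iota)$, there is an element $\lambda\in I\cap J$ such that $f=1+\lambda$ is a homotopy equivalence and $f\iota\simeq\iota^{-1}f$.
\end{thm}
\begin{proof}
Consider the subspace $V=(1+\theta)(I\cap J)$ of $I$. As $\theta$ is an isometry with $\theta^2=\id$, the operator $1+\theta$ is self-adjoint. Hence
\[
V^\perp=\{g\in I: g+\theta g\in N\}.
\]
By Propositions~\ref{prop:trace} and~\ref{prop:vanishing}, $\omega$ is orthogonal to $V^\perp$. The form is nondegenerate, so $\omega\in V$. That is,
\[
\lambda+\theta\lambda=\omega
\]
for some $\lambda\in I\cap J$. The element $f=1+\lambda$ is a unit because $\lambda\in J$. Moreover $\omega\lambda=0$, because $\omega\in N$ and $NJ=0$. Therefore
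\[
\theta f=1+\lambda+\omega=(1+\omega)(1+\lambda)=\xi f.
\]
This says that $\iota f\simeq\xi f\iota$, or equivalently that $f\iota\simeq\xi\iota f\simeq\iota^{-1}f$.
\end{proof}

The last assertion of Theorem~\ref{thm:main} holds because $\lambda\in I$.

\begin{proof}[Proof of Corollary~\ref{cor:reverse}]
By Lemma~\ref{lem:reverse} and Theorem~\ref{thm:main}, the $\iota$-complexes of $K$ and $K^r$ are homotopy equivalent. By \cite[Theorem~1.1]{Zem19}, the $\iota$-complex of a connected sum is determined up to homotopy equivalence by those of the summands. Finally, $K\#-K$ is slice, and hence trivial in $\mathfrak{I}_K$.
\end{proof}

\begin{example}
The complex of the figure-eight knot has generators $x,a,b,c,e$, with
\[
\d a=Wb+Zc,\qquad \d b=Ze,\qquad \d c=We,\qquad \d x=\d e=0.
\]
The involution exchanges $b$ and $c$, fixes $e$, and sends $a\mapsto a+x$ and $x\mapsto x+e$. The map $\omega$ sends $a$ to $e$ and kills the other generators. We may take $\lambda$ to send $x$ to $e$ and kill the other generators. The box spanned by $a,b,c,e$ has $I=\Lambda$ and $\ell(1)=1$. By Proposition~\ref{prop:vanishing} with $g=1$, the box alone admits no $\iota$-complex structure.
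\end{example}

\subsection{The Arf invariant}

Theorem~\ref{thm:arf} is a special case of the following.

\begin{prop}\label{prop:arf}
If $(C,\iota)$ and $(C',\iota')$ are locally equivalent $\iota$-complexes of $S^3$-type, then $a(C)\equiv a(C')\pmod2$.
\end{prop}
\begin{proof}
Let $F\colon C\to C'$ and $G\colon C'\to C$ be the maps of a local equivalence, and put $g=1+GF$. Then $\theta g=g$ in $\Lambda$. Up to homotopy, the only grading preserving endomorphisms of $C[W^{-1}]$ are $0$ and $1$, and $GF$ is not $0$. The same holds for $C[Z^{-1}]$. Hence $g=dp=dp'$ for some $p\in E_W$ and $p'\in E_Z$ of bidegree $(1,1)$.

We have $d(pp')=pg+gp'$, so $\rho(pp')=[d(pg)]=g^2$. Thus $g^2$ is a $\theta$-invariant element of $I$. Proposition~\ref{prop:vanishing} gives $\ell(g)=\ell(g^2)=0$, that is,
\[
a(C)\equiv\ell(GF)\pmod 2.
\]
In the same way $a(C')\equiv\ell'(FG)$, where $\ell'$ is the functional for $C'$. Cyclicity of the trace gives $\ell(GF)=\ell'(FG)$.
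\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:corks}]
Let $C_{\mathrm{conn}}$ be the $\iota_K$-connected complex of $K$, as in \cite[Section~2.5]{DMZ23}. It is an $\iota$-complex which is locally equivalent to $(\cCFK(K),\iota_K)$, and its underlying complex is a direct summand of $\cCFK(K)$. By \cite[Theorem~1.2]{DMZ23}, the conclusion of the corollary holds whenever $\xi\not\simeq\id$ on $C_{\mathrm{conn}}$.

By the Krull--Schmidt theorem, $C_{\mathrm{conn}}\simeq C_0(K)\oplus C_1\oplus\dots\oplus C_r$, where $C_1,\dots,C_r$ are indecomposable and have finite dimensional homology. Proposition~\ref{prop:arf} gives $a(C_{\mathrm{conn}})\equiv\Arf(K)\pmod 2$. Our hypothesis then implies that $a(C_i)$ is odd for some $i\ge1$. By \eqref{eq:euler}, $\dim H_*(C_i)$ is odd, and so $\xi\not\simeq\id$ on $C_i$ by Theorem~\ref{thm:sarkar}. Since $\xi$ respects direct sums, this proves the first claim.

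If $\nu^+(K)=\nu^+(-K)=0$, then $C_0(K)\simeq\cR$ by \cite{Hom17}, and $a(C_0(K))=0$.
\end{proof}

\section{The link involution}\label{sec:links}

Let $L=K_1\cup K_2\cup K_3$ be a Brunnian link with triple linking number $\mu$. Let $C$ be a reduced model of $\cCFL(L)$. In this section, $\Lambda$ is the finite dimensional algebra of homotopy classes of $\cR_3$-linear chain maps from $C$ to itself which preserve all gradings. Fix $\iota=\iota_{L,\frd}$, and again write $\theta(g)=\iota g\iota^{-1}$. We will construct a $\theta$-invariant functional on $\Lambda$ which detects $\omega_1$.

\subsection{Traces on the summands}

Let $D_s$ be the summand of $C/(W_3,Z_3)$ generated in grading $A_3=s$. It is a free complex over $\bF[W_1,Z_1,W_2,Z_2]$. Let $C_{r,s}$ be the summand of $D_s/(W_2,Z_2)$ generated in grading $A_2=r$. We regard $C_{r,s}$ as a complex over $\cR=\bF[W_1,Z_1]$, shifting $\gr_z$ so that its Alexander grading is $A_1$.

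\begin{lem}\label{lem:contractible}
If $s\ne0$, then $D_s$ becomes contractible after inverting any one of $W_1,Z_1,W_2,Z_2$.
\end{lem}
\begin{proof}
In $C$, set the chosen variable equal to $1$ and the other five equal to $0$. By \cite[Proposition~7.1]{OS08}, the resulting homology is the tensor product of a two-dimensional space with $\HFLhat$ of a two-component sublink containing $K_3$. The grading $A_3$ is not shifted, since the linking numbers vanish. This sublink is an unlink, so the homology is supported in $A_3=0$. The specialization of $D_s$ is therefore acyclic, which implies the claim.
\end{proof}

The same holds with $K_2$ and $K_3$ exchanged. In particular, $C_{r,s}$ has finite dimensional homology whenever $(r,s)\neq(0,0)$. For such $(r,s)$ and for $g\in\Lambda$, we use Lemma~\ref{lem:finite} to define
\[
t_g(r,s)=\Tr(g\mid C_{r,s})\in\bF.
\]
This vanishes for all but finitely many $(r,s)$.

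\begin{lem}\label{lem:traces}
Let $g\in\Lambda$ and $s\neq0$. Then:
\begin{enumerate}
\item $t_{\theta g}(r,s)=t_g(-r,-s)$ for all $r$.
\item $t_{\omega_2g}(r,s)=0$ for all $r$.
\item $\sum_r r\,t_g(r,s)=0$.
\end{enumerate}
The corresponding statements hold with $K_2$ and $K_3$ exchanged.
\end{lem}
\begin{proof}
The map $\iota$ induces an isomorphism $C_{-r,-s}\to C_{r,s}$ which exchanges $W_1$ and $Z_1$. The formula for $\Tr$ in Lemma~\ref{lem:finite} is symmetric in $h$ and $h'$, so (1) follows.

For (2), note that $\Phi_2$ and $\Psi_2g$ induce chain maps $C_{r-1,s}\to C_{r,s}$ and $C_{r,s}\to C_{r-1,s}$. After shifting the bigrading of one summand, they are grading preserving endomorphisms of $C_{r-1,s}\oplus C_{r,s}$. Cyclicity of $\Tr$, together with $\Psi_2g\Phi_2\simeq\Phi_2\Psi_2g$, gives
\[
t_{\omega_2g}(r,s)=\Tr(\Psi_2g\Phi_2\mid C_{r-1,s})=t_{\omega_2g}(r-1,s).
\]
This function of $r$ is constant and finitely supported, so it is zero.

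For (3), write $E=\End(D_s)$. By Lemma~\ref{lem:contractible}, there are homogeneous elements
\[
h\in E[W_1^{-1}],\quad h'\in E[Z_1^{-1}],\quad k\in E[W_2^{-1}],\quad k'\in E[Z_2^{-1}],
\]
each with differential $1$. For $x\in E[W_2^{-1},Z_2^{-1}]$, let $\sigma(x)$ be the coefficient of $W_1^{-1}Z_1^{-1}W_2^0Z_2^0$ in $\tr(xhh')$. Since $\tr((dx)hh')=\tr(xh)+\tr(xh')$, and neither term has negative powers of both $W_1$ and $Z_1$, we have $\sigma\circ d=0$. Also, $\sigma$ vanishes on $Z_2E[W_2^{-1}]$ and on $W_2E[Z_2^{-1}]$.

Let $\sA$ be the diagonal matrix which records $A_2$ modulo two in a homogeneous basis. Setting $W_2=Z_2=0$ shows that $\sigma(\sA g)=\sum_r r\,t_g(r,s)$. As in \eqref{eq:derivatives}, $d\sA=W_2\Phi_2+Z_2\Psi_2$. Applying the Leibniz rule twice, we find
\begin{align*}
\sigma(\sA g)&=\sigma(\sA g\,dk)=\sigma\big((W_2\Phi_2+Z_2\Psi_2)gk\big)=\sigma(W_2\Phi_2gk)\\
&=\sigma(W_2\Phi_2gk\,dk')=\sigma(W_2\Phi_2gk')=0.\qedhere
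\end{align*}
\end{proof}

\subsection{An invariant functional}

Since $\varphi(0)=0$, we may define
\[
T(g)=\sum_{r,s\neq0}\varphi(r)\varphi(s)\,t_g(r,s).
\]

\begin{prop}\label{prop:T}
For all $g\in\Lambda$, we have $T(\theta g)=T(g)$ and $T(\omega_2g)=T(\omega_3g)=0$. If $g$ is a unit whose order is a power of two, then $T(\omega_1g)\equiv\mu\pmod2$.
\end{prop}
\begin{proof}
We have $\varphi(-n)=\varphi(n)+n$. By Lemma~\ref{lem:traces}(1),
\[
T(\theta g)+T(g)=\sum_{s\ne0}\varphi(-s)\sum_r r\,t_g(r,s)+\sum_{r\neq0}\varphi(r)\sum_s s\,t_g(r,s).
\]
The inner sums vanish by Lemma~\ref{lem:traces}(3). The second claim follows from Lemma~\ref{lem:traces}(2).

Proposition~\ref{prop:trace}, applied to each $C_{r,s}$, gives
\[
T(\omega_1g)=\sum_{\mathbf{s}\in\Z^3}\varphi(s_1)\varphi(s_2)\varphi(s_3)\,\tr\big(g\mid\HFLhat(L,\mathbf{s})\big).
\]
If the order of $g$ is a power of two, then $g$ acts unipotently, and each trace equals $\chi(\HFLhat(L,\mathbf{s}))$ modulo two. The sum is then the reduction of the coefficient of $\prod_i(t_i-1)^2$ in the Taylor expansion at $(1,1,1)$ of
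\[
\sum_{\mathbf{s}}\chi(\HFLhat(L,\mathbf{s}))\,\mathbf{t}^{\mathbf{s}}=\pm\Delta_L(t_1,t_2,t_3)\prod_{i=1}^3(t_i^{1/2}-t_i^{-1/2}).
\]
Here we have used the Euler characteristic formula of \cite{OS08}. The linking numbers vanish, so the Torres conditions give $\Delta_L=\widetilde\Delta\cdot\prod_i(t_i^{1/2}-t_i^{-1/2})$ for a Laurent polynomial $\widetilde\Delta$. The coefficient in question is $\pm\widetilde\Delta(1,1,1)$. Up to sign, this is the coefficient of $z^4$ in the Conway polynomial of $L$, which is $\mu^2$ by Cochran's theorem \cite{Coc85}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Suppose that $\frd'\ne\frd$ and that the two involutions are equivalent. After renumbering the components, we may assume that $\frd$ and $\frd'$ differ on $K_1$. Then $\iota_{L,\frd'}\simeq u\,\iota$, where
\[
u=(1+\omega_1)(1+\omega_2)^{\epsilon_2}(1+\omega_3)^{\epsilon_3},\qquad \epsilon_2,\epsilon_3\in\{0,1\}.
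\]
The element $u\in\Lambda$ is central and $u^2=1$. The equivalence is a unit $f\in\Lambda$ with $\theta f=uf$. Every odd power of $f$ satisfies the same equation, and $\Lambda$ is finite, so we may assume that the order of $f$ is a power of two.

The element $u+1+\omega_1$ lies in the ideal generated by $\omega_2$ and $\omega_3$. Proposition~\ref{prop:T} therefore gives
\[
0=T(\theta f)+T(f)=T((u+1)f)=T(\omega_1f)\equiv\mu\pmod2.
\]
This contradicts the assumption that $\mu$ is odd.
\end{proof}

\begin{rem}
A strong inversion of $K$ induces a skew map $\tau$ with $\tau\iota_K\simeq\xi\iota_K\tau$ and $\tau^2\simeq\id$ \cite[Theorem~1.8]{DMS23}. For an arbitrary knot, the map $\tau=f\iota_K$ given by Theorem~\ref{thm:main} satisfies the first relation, and $\tau^2\simeq f^2$. We have not shown that $f$ can be chosen with $f^2\simeq\id$. It therefore remains possible that $(\cCFK(K),\iota_K)$ obstructs strong invertibility, although it never obstructs invertibility.
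\end{rem}

\begin{thebibliography}{HHSZ26}

\bibitem[AC86]{AC86} M. Auslander and J. F. Carlson, \emph{Almost-split sequences and group rings}, J. Algebra \textbf{103} (1986), 122--140.

\bibitem[BC86]{BC86} D. J. Benson and J. F. Carlson, \emph{Nilpotent elements in the Green ring}, J. Algebra \textbf{104} (1986), 329--350.

\bibitem[Coc85]{Coc85} T. D. Cochran, \emph{Concordance invariance of coefficients of Conway's link polynomial}, Invent. Math. \textbf{82} (1985), 527--541.

\bibitem[DM13]{DM13} T. Dyckerhoff and D. Murfet, \emph{Pushing forward matrix factorizations}, Duke Math. J. \textbf{162} (2013), 1249--1311.

\bibitem[DMS23]{DMS23} I. Dai, A. Mallick, and M. Stoffregen, \emph{Equivariant knots and knot Floer homology}, J. Topol. \textbf{16} (2023). arXiv:2201.01875.

\bibitem[DMZ23]{DMZ23} I. Dai, A. Mallick, and I. Zemke, \emph{Gompf's cork and Heegaard Floer homology}, arXiv:2312.08258.

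\bibitem[Gom17]{Gom17} R. E. Gompf, \emph{Infinite order corks}, Geom. Topol. \textbf{21} (2017), 2475--2484.

\bibitem[HHSZ26]{HHSZ26} K. Hendricks, J. Hom, M. Stoffregen, and I. Zemke, \emph{Naturality and functoriality in involutive Heegaard Floer homology}, Quantum Topol. \textbf{17} (2026), 45--188.

\bibitem[HM17]{HM17} K. Hendricks and C. Manolescu, \emph{Involutive Heegaard Floer homology}, Duke Math. J. \textbf{166} (2017), 1211--1299.

\bibitem[Hom17]{Hom17} J. Hom, \emph{A survey on Heegaard Floer homology and concordance}, J. Knot Theory Ramifications \textbf{26} (2017), 1740015.

\bibitem[HSZ26]{HSZ26} K. Hendricks, M. Stoffregen, and I. Zemke, \emph{Link Floer homology, nonformality, and the Borromean rings}, arXiv:2608.25295.

\bibitem[KL22]{KL22} T. Kim and C. Livingston, \emph{Knot reversal acts non-trivially on the concordance group of topologically slice knots}, Selecta Math. (N.S.) \textbf{28} (2022).

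\bibitem[Liv83]{Liv83} C. Livingston, \emph{Knots which are not concordant to their reverses}, Quart. J. Math. Oxford \textbf{34} (1983), 323--328.

\bibitem[Mar09]{Mar09} N. Markarian, \emph{The Atiyah class, Hochschild cohomology and the Riemann--Roch theorem}, J. London Math. Soc. \textbf{79} (2009), 129--143.

\bibitem[Min26]{Min26} H. Minamoto, \emph{Serre duality, Mukai pairing and universal Auslander--Reiten triangle}, arXiv:2602.19026.

\bibitem[OS04]{OS04} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[OS08]{OS08} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. \textbf{8} (2008), 615--692.

\bibitem[PV12]{PV12} A. Polishchuk and A. Vaintrob, \emph{Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations}, Duke Math. J. \textbf{161} (2012), 1863--1926.

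\bibitem[Ras03]{Ras03} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003. arXiv:math/0306378.

\bibitem[Sar15]{Sar15} S. Sarkar, \emph{Moving basepoints and the induced automorphisms of link Floer homology}, Algebr. Geom. Topol. \textbf{15} (2015), 2479--2515.

\bibitem[Tro63]{Tro63} H. F. Trotter, \emph{Non-invertible knots exist}, Topology \textbf{2} (1963), 275--280.

\bibitem[Zem17]{Zem17} I. Zemke, \emph{Quasistabilization and basepoint moving maps in link Floer homology}, Algebr. Geom. Topol. \textbf{17} (2017), 3461--3518.

\bibitem[Zem19]{Zem19} I. Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. \textbf{119} (2019), 214--265.

\end{thebibliography}

\end{document}
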